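\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,indentfirst}
\newcounter{lemma}[section]
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\newcommand{\stm}[1]{\par\medskip\refstepcounter{lemma}{\bf #1 \thelemma.} }
\newcommand{\lemma}{\stm{Lemma}}
\newcommand{\predlo}{\stm{Proposition}}
\newcommand{\theorem}{\stm{Theorem}}
\newcommand{\remark}{\stm{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Diff}{\mathrm{Diff}_\partial}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\title{\bf On the limit topology\\ of real caustic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every isolated real function singularity begins a sequence of adjacent singularities along which the manifold of Lagrangian multisingularities of any given type converges homotopically to a space of smooth functions on a ball. For the complement to the image of a Lagrangian map this gives the pseudoisotopy space of a disc; hence this complement can have nontrivial rational homology in every corank $n\geq4$. In two variables, the limit components of the complement to the caustic are classified by the numbers of minima, saddles and maxima, and the component without extrema is a classifying space of a braid group. For $n\geq6$ the limit need not be attained at any finite step, even on connected components.

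\medskip
{\bf Key words:} Lagrangian map, caustic, multisingularities, adjacency, pseudoisotopy, braid group.

\medskip
{\bf Mathematics Subject Classification:} 14P25, 53D12, 57R45, 57R52, 58K60
\end{abstract}

\section{Introduction}

Let $g$ be a real polynomial in $n\geq2$ variables with $g(0)=0$ and finite Milnor number $\mu(g)\geq0$ at the origin. A versal deformation of $g$ generates a stable Lagrangian map germ (see \cite{AGV}). The preimages of a parameter value under this map are the real critical points of the corresponding perturbation of $g$. The caustic consists of the values for which one of these points is degenerate.

By a {\it class} $X$ we mean a set of germs of smooth functions at critical points with the following properties. All of them have the same finite Milnor number $\mu(X)$. The set is given by a semialgebraic condition on the $(\mu(X)+1)$-jet. It is invariant under diffeomorphisms, addition of constants and multiplication by positive constants. Examples are the simple types $A_\mu^\pm,D_\mu^\pm,E_\mu$ and the Morse points of a fixed index. A {\it type of multisingularity} is a formal product $\A=X_1\cdots X_s$ of classes. A function has type $\A$ if it has exactly $s$ critical points and, in some order, they belong to $X_1,\dots,X_s$. The empty product is denoted by $\mathbf 1$.

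Let $P_m$ be the space of real polynomials of degree at most $m$, where $m\geq\max(\mu(g),\deg g)$. The deformation $g+\lambda$, $\lambda\in P_m$, is versal. Take a small closed ball $B_\rho\subset\R^n$, and then a small open ball $\Lambda\subset P_m$, both centred at zero. Put
$$
\Xi_\A(g)=\{\lambda\in\Lambda:\ g+\lambda\mbox{ has type $\A$ in }B_\rho\}.
$$
The homotopy type of this semialgebraic set does not depend on the choices, and it is the same for any other versal deformation. It is the homotopy type of the {\it manifold of multisingularities} of type $\A$ of the Lagrangian germ. The complement to the caustic is the union of the sets $\Xi_{A_1^s}(g)$, $s\geq0$. The complement to the image is $\Xi_{\mathbf 1}(g)$.

V.~D.~Sedykh \cite{Sed15}, \cite{Sed} found the homotopy types of all components of the complements to the caustics of types $A_\mu$, $D_\mu$ and $E_6$. Each of them is a point or a circle, and the complement to the image for $E_6$ is contractible. V.~A.~Vassiliev \cite{Vas24} showed that for all simple singularities the components are distinguished by the {\it passport} $(m_-,m_0,m_+)$, that is, by the numbers of minima, saddles and maxima of a perturbation in two variables. This fails for parabolic singularities, whose Morse perturbations he also classified (see \cite{VasJ}). All these results are obtained one singularity class at a time.

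Over $\mathbb C$ there is also a general theory. Answering a question of V.~I.~Arnold, Vassiliev proved that the cohomology of the complements to discriminants and caustics stabilizes under adjacency of singularities, and he computed the limit \cite{Vas88}, \cite{VasB}. The method needs the removed set to have real codimension at least $2$. A real caustic has codimension $1$. In this paper we find the limit in the real case, for every initial singularity and every type of multisingularity.

We say that $g'$ {\it dominates} $g$ if $g'$ has arbitrarily small perturbations whose only real critical point is equivalent to a positive multiple of $g$. (If $\mu(g)=0$, there must be no real critical points.) Near such a perturbation, the versal deformation of $g'$ is a versal deformation of this critical point. This gives maps $\Xi_\A(g)\to\Xi_\A(g')$, which we call {\it adjacency maps}.

Fix a polynomial $f$ with $f(0)=0$ and $\mu(f)<\infty$. Let $\ell$ and $N_0$ be the integers given by Lemma \ref{field} below; they depend only on $f$. For each $N\geq N_0$ we choose any polynomial
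\begin{equation}
f_N=|x|^{2N}f+h_N
\label{fN}
\end{equation}
such that $h_N$ vanishes at the origin to order greater than $2N+\ell$ and $\mu(f_N)<\infty$. For example, one can take $h_N=c\sum x_i^{2N+\ell+1}$ with a generic $c$. Let $\F_\A(f)$ be the space of smooth functions of type $\A$ on a small ball $B_\rho$ that agree with $f$, together with all derivatives, on the boundary sphere $S_\rho$. All function spaces carry the $C^\infty$ topology.

\theorem\label{main} {\it For every $f$ and $\A$ there is a sequence of adjacency maps
\begin{equation}
\Xi_\A(f)\to\Xi_\A(f_{N_1})\to\Xi_\A(f_{N_2})\to\dots
\label{seq}
\end{equation}
whose homotopy direct limit {\rm(}mapping telescope{\rm)} $\Xi^\infty_\A(f)$ is weakly homotopy equivalent to $\F_\A(f)$. At each step, $N_j$ can be any sufficiently large number. Every map of a finite complex to $\F_\A(f)$ factors up to homotopy through $\Xi_\A(f_N)$ for all large $N$. The homotopy type of $\Xi^\infty_\A(f)$ depends only on $\A$ and on the isotopy class of the region $\{f\geq0\}$ in the sphere $S_\rho$.}

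\medskip
Our first application concerns the complement to the image. Let $C(D^{n-1})$ be the pseudoisotopy space of the disc. It is the group of diffeomorphisms of $D^{n-1}\times[0,1]$ that are the identity near $D^{n-1}\times0\,\cup\,\partial D^{n-1}\times[0,1]$.

\theorem\label{image} {\it {\rm1)} Let the region $\{f\geq0\}\cap S_\rho$ be isotopic to a hemisphere. Then $\Xi^\infty_{\mathbf 1}(f)$ is weakly homotopy equivalent to $C(D^{n-1})$. It is contractible if and only if $n\leq3$.

{\rm2)} Let $n\geq4$. For all sufficiently large odd $d$, the complement to the image of the stable Lagrangian germ generated by $x_1^d+\dots+x_n^d$ has nonzero rational homology in a positive degree. If $j\geq1$ and $n\geq12j+2$, this holds in degree $4j-1$.}

\medskip
The classes of degree $4j-1$ come from the algebraic $K$-groups $K_{4j+1}(\Z)$. The second application shows that in two variables the passport again becomes a complete invariant in the limit.

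\theorem\label{plane} {\it Let $n=2$, and let the curve $f=0$ have $2k$ real half-branches at the origin.

{\rm1)} For every passport with $m_--m_0+m_+=1-k$, the limit manifold of Morse perturbations with this passport is nonempty and connected. If $k=0$, we assume here that $m_-\geq1$ for $f\geq0$ and that $m_+\geq1$ for $f\leq0$.

{\rm2)} If $k\geq1$, then the limit manifold with passport $(0,k-1,0)$ is a $K(\pi,1)$-space for the braid group on $k-1$ strings.}

\medskip
The equivalence in 2) sends a function to the set of its saddles. For $k=3$ we get a circle along which two saddles are interchanged, as for the singularity $D_4^-$. The last theorem shows that, in contrast to the complex case, there is in general no range of degrees in which (\ref{seq}) stabilizes.

\theorem\label{norange} {\it For every $n\geq6$ there is a homogeneous $f$ such that $\Xi^\infty_{A_1}(f)$ has infinitely many components. In particular, the number of components of the complement to the caustic of $f_N$ over which the Lagrangian map is one-to-one tends to infinity with $N$.}

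\medskip
The main point in the proof of Theorem \ref{main} is the following. The germ $f$ need not be quasihomogeneous, so a polynomial cannot simply be rescaled into a small perturbation of it. We substitute $x+\varepsilon x/|x|^2$ into $f$. This glues $f$ to its own inversion. Inside the inverted copy one can insert a prescribed polynomial, at an arbitrarily small scale, without creating other real critical points.

\remark Theorem \ref{main} shows that $\Xi_\A(f_N)\neq\emptyset$ for large $N$ if and only if $\F_\A(f)\neq\emptyset$. For example, any two singularities with isotopic regions $\{f\geq0\}\cap S_\rho$ are dominated by a common third one. We give no explicit bound for $N$. Nor do we determine $\Xi_\A(g)$ for an individual germ $g$.

\remark Approximation of smooth objects by real algebraic ones is classical; see H.~Seifert \cite{Sei} and, for singular points, S.~Akbulut and H.~King \cite{AK}. The vector field of Lemma \ref{field} is a quantitative version of Milnor's \cite{Mil}. The relation between functions without critical points and pseudoisotopies is due to J.~Cerf \cite{Cerf}. Whether $\Xi_{\mathbf 1}(g)$ is nonempty is Teissier's problem; see \cite{GZ} for two variables. For spaces of smooth Morse functions on surfaces, and their relation to meromorphic differentials, see S.~Maksymenko \cite{Mak} and E.~A.~Kudryavtseva \cite{Kud}.

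\section{Spaces of functions with a boundary condition}

We write $r=|x|$. The unit radial field is $\partial_r$, and $\nabla_T$ is the component of the gradient tangent to the spheres $r=\mathrm{const}$. For a function $u$ we put $\|u\|=\max(|u|,r|\nabla u|)$; this is again a function of $x$. A {\it shell} is a set $R=\{a\leq r\leq b\}$ with $0<a\leq b$. In particular, a sphere is a shell.

A continuous vector field $W$ on $R$ is {\it adapted} to a function $\Psi$ if
\begin{itemize}
\item $W\Psi>0$ on $R$;
\item $\Psi>0$ on the closure of $\{Wr>0\}$, and $\Psi<0$ on the closure of $\{Wr<0\}$.
\end{itemize}
The following properties are immediate. The functions to which $W$ is adapted form a $C^1$-open convex cone. This cone is preserved by multiplication by positive nondecreasing functions of $r$. Fields adapted to $\Psi$ can be glued by a partition of unity. An adapted field, extended to be constant along rays, remains adapted on a slightly larger shell.

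\lemma\label{field} {\it There exist $\rho_0>0$, integers $\ell>0$ and $N_0\geq\deg f$, and a field $V$ on $B_{\rho_0}\setminus0$ with the following properties.

{\rm1)} The field $V$ is adapted to $f$ on every shell in $B_{\rho_0}$.

{\rm2)} Let $N\geq N_0$. On a shell $R$, let $z=\psi(r)x/r$, where $0<\psi\leq\rho_0$ and $|r\psi'|\leq\psi$. If $\|u\|\leq r^{2N}\psi^\ell$ on $R$, then the field $x\mapsto V(z)$ is adapted to $r^{2N}f(z)+u$ on $R$.}

{\sc Proof.} Put $E=r\partial_rf$ and $\Gamma=\{x\neq0:\nabla_Tf=0\}$. Along an analytic arc in $\Gamma$ tending to $0$ we have $df=E\,dr/r$. Near the origin, $\nabla f$ has no zeros other than possibly $0$. Hence $f$ is not identically zero on the arc, and $E/f=d\log|f|/d\log r$ has a finite positive limit. By the curve selection lemma, the part of $\Gamma$ near $0$ lies in the open set
$$
O=\{f\neq0,\ 0<E/f<C\}
$$
for some constant $C$.

Consider the function equal to $\max(r|\nabla_Tf|,|f|)$ on $O$ and to $r|\nabla_Tf|$ outside $O$. It is semialgebraic, lower semicontinuous, and positive in a punctured ball. Its minimum on $S_s$ is therefore greater than $s^\ell$ for some $\ell$ and all $s\leq\rho_0$. Thus $B_{\rho_0}\setminus0$ is covered by the open sets
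$$
U_0=\{r|\nabla_Tf|>r^\ell\},\qquad U_\pm=O\cap\{\pm f>r^\ell\}.
$$
We glue $V$ from the field $\nabla_Tf$ on $U_0$ and the fields $\pm\partial_r$ on $U_\pm$. Then 1) holds.

Take $N_0$ with $2N_0\geq C+1$, and put $\Phi=r^{2N}f(z)$. We have
$$
r\nabla_T\Phi=r^{2N}|z|\,(\nabla_Tf)(z),\qquad
r\partial_r\Phi=r^{2N}\Bigl(2Nf(z)+\frac{r\psi'}{\psi}E(z)\Bigr).
$$
If $z\in U_0$, then $r|\nabla_T\Phi|>r^{2N}\psi^\ell\geq\|u\|$. If $z\in U_\pm$, then $\pm r\partial_r\Phi\geq\pm\Phi>r^{2N}\psi^\ell\geq\|u\|$. This gives 2). $\Box$

\medskip
Let $R=\{a\leq r\leq b\}$. Among the smooth functions $F$ of type $\A$ on $B_b$ we distinguish two spaces:
$$
\begin{aligned}
\G_\A(W,R)&=\{F:\ WF>0\mbox{ on }R\},\\
\E_\A(\Psi,R)&=\{F:\ F-\Psi\mbox{ vanishes on $R$ with all derivatives}\}.
\end{aligned}
$$
In this notation, $\F_\A(f)=\E_\A(f,S_\rho)$.

\lemma\label{collar} {\it Let $\Psi$ be smooth near $R$, and let $W$ be adapted to $\Psi$ on $R$. Then the inclusions
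$$
\E_\A(\Psi,R)\subset\G_\A(W,R)\subset\G_\A(W,S_b)
$$
and the restriction map $\G_\A(W,R)\to\G_\A(W,S_a)$ are weak homotopy equivalences.}

{\sc Proof.} Take a compact family of functions $F\in\G_\A(W,R)$. Extend $W$ inward along rays. There is $w>0$ such that on the shell $a-2w\leq r\leq b$ we have
\begin{equation}
W\Psi>0,\qquad (Wr)\Psi\geq0,
\label{weak}
\end{equation}
and $WF>0$ for all $F$ in the family. Choose smooth functions $\beta(r)$ and $\chi(r)$ as follows. The function $\beta$ is nondecreasing, equals $0$ for $r\leq a-2w$, and equals $1$ for $r\geq a-w$. The function $\chi$ equals $1$ for $r\leq a-w$ and $0$ for $r\geq a$. Put
$$
F'=\varepsilon\chi F+\beta\Psi .
$$
For $r\leq a-2w$ we have $F'=\varepsilon F$. For $a-2w\leq r\leq a-w$ we have
$$
WF'=\varepsilon WF+\beta W\Psi+\beta'(Wr)\Psi>0.
$$
For $r\geq a-w$ we have $WF'=W\Psi+\varepsilon W(\chi F)>0$, provided $\varepsilon>0$ is small. Hence $F'\in\E_\A(\Psi,R)$, and the segment from $F$ to $F'$ lies in $\G_\A(W,R)$. It lies in $\E_\A(\Psi,R)$ if $F$ does. So the first inclusion is a weak equivalence.

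Restriction identifies $\E_\A(\Psi,R)$ with $\E_\A(\Psi,S_a)$. Applying the first assertion to $R$ and to $S_a$, we get the assertion about the restriction map.

For the second inclusion it now suffices to show that extension by $\Psi$,
$$
i_{s,s'}:\E_\A(\Psi,S_s)\to\E_\A(\Psi,S_{s'}),\qquad a\leq s\leq s'\leq b,
$$
is a weak equivalence. By compactness we may assume that $s,s'$ are close to a fixed $c\in[a,b]$. For $t$ close to $c$, the field $W$ is adapted to $\Psi(tx/c)$ on $S_c$. By the first assertion, the dilation $D_t:F\mapsto F(tx/c)$ is a weak equivalence $\E_\A(\Psi,S_t)\to\G_\A(W,S_c)$. The maps $D_t\circ i_{s,t}$ form a homotopy from $D_s$ to $D_{s'}\circ i_{s,s'}$. Thus $i_{s,s'}$ is a weak equivalence. $\Box$

\medskip
Put $\G(\rho)=\G_\A(V,S_\rho)$ for $\rho\leq\rho_0$. By Lemma \ref{collar}, this space is weakly equivalent to $\F_\A(f)$, and its weak homotopy type does not depend on $\rho$.

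\lemma\label{isotopy} {\it The weak homotopy type of $\F_\A(f)$ depends only on $\A$ and on the isotopy class of the region $\{f\geq0\}\cap S_\rho$.}

{\sc Proof.} Let $f$ and $\widetilde f$ have isotopic regions, and let $V,\widetilde V$ be their fields. By dilations we move the small sphere of $f$ to $S_1$ and that of $\widetilde f$ to $S_2$. On the shell $1\leq r\leq2$ there is a smooth function $u$ with $u=f$ on $S_1$ and $u=\widetilde f$ on $S_2$ such that $0$ is a regular value of $u$ on every sphere. To get it, use the isotopy and then linear interpolation.

We need a field $W$ on this shell such that $Wu>0$ wherever $Wr=0$, and $\pm u>0$ on the closure of $\{\pm Wr>0\}$. These conditions are preserved by partitions of unity. They hold for $\nabla_Tu$ near the zeros of $u$, for $\pm\partial_r$ where $\pm u>0$, and for $V$ and $\widetilde V$ (extended along rays) near the boundary. So $W$ exists and can be taken equal to $V$ on $S_1$ and to $\widetilde V$ on $S_2$. For large $M$, compactness gives
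$$
W(r^Mu)=r^M\bigl(Wu+Mu\,(Wr)/r\bigr)>0.
$$
Thus $W$ is adapted to $r^Mu$, and Lemma \ref{collar} applies. $\Box$

\section{Perturbations preserving a multisingularity}

Let $\A=X_1\cdots X_s$, and let $q$ be an integer greater than all $\mu(X_i)$. For $F\in\G(\rho)$ and $u\in C^\infty(B_\rho)$, consider the polynomials in $P_{s(q+1)}$ having the same $q$-jets as $u$ at all critical points of $F$. Denote by $I_Fu$ the one with the least Euclidean norm of coefficients. It depends linearly on $u$.

\lemma\label{jets} {\it The polynomial $I_Fu$ is continuous in $(F,u)$. Let $K\subset\G(\rho)$ be compact. If $F\in\G(\rho)$ is close enough to $K$ and $u$ is close enough to $0$, then}
$$
F+t(u-I_Fu)\in\G(\rho)\qquad\mbox{for all }0\leq t\leq1.
$$

{\sc Proof.} Take $F_0\in\G(\rho)$ and small disjoint discs $D_1,\dots,D_s$ around its critical points. We use the semicontinuity of multiplicity: for any function close to $F_0$, all critical points lie in these discs, and the sum of the Milnor numbers in $D_i$ is at most $\mu(X_i)$. (For smooth one-parameter families this is a standard consequence of the preparation theorem. Any sequence converging to $F_0$ has a subsequence lying in such a family.)

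If a function $F$ close to $F_0$ has type $\A$, then all these inequalities are equalities. So $F$ has exactly one critical point in each disc. Hence the critical set, and with it $I_F$, depends continuously on $F\in\G(\rho)$.

The function $F+t(u-I_Fu)$ is close to $F_0$ and has the same $q$-jets as $F$ at the critical points of $F$. These points already exhaust the bounds, so there are no others. The boundary condition is open. It remains to cover $K$ by finitely many such neighbourhoods. $\Box$

\lemma\label{poly} {\it Let $(K,X)$ be a finite CW pair, and let $H:K\to\G(\rho)$ be a map with $H(X)\subset P_m$. Then $H$ is homotopic relative to $X$ to a map into $\G(\rho)\cap P_{m'}$ for some $m'$. The space $\G(\rho)$ is weakly equivalent to a countable CW complex.}

{\sc Proof.} Extend $H|_X$ to a map $H':K\to P_m$. Approximate $H-H'$ by a finite sum $\sum\chi_ip_i$, where $\{\chi_i\}$ is a fine partition of unity on $K$ and the $p_i$ are polynomials. We can take $p_i=0$ whenever the support of $\chi_i$ meets $X$. Put $u=H'+\sum\chi_ip_i-H$. By Lemma \ref{jets}, the family $H+t(u-I_Hu)$ is the required homotopy.

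Each set $\G(\rho)\cap P_{m'}$ is open in a semialgebraic set, so it is a countable polyhedron. By the first assertion, $\G(\rho)$ has countably many path components and countable homotopy groups. $\Box$

\medskip
The next lemma treats all types at once. Let $g$ have no critical points other than $0$ in the closed complex ball of radius $\rho$. Denote by $|e|_\rho$ the $C^2$ norm of a polynomial $e$ on this ball.

\lemma\label{flow} {\it Let $m\geq\mu(g)$. There exist $\theta,C>0$ with the following property. For any real polynomial $e$, of any degree, with $|e|_\rho\leq\theta$, there is an isotopy $\lambda\mapsto\lambda(t)$, $0\leq t\leq1$, of the ball $\{|\lambda|\leq\theta\}$ in $P_m$ such that $\lambda(0)=\lambda$ and $|\lambda(t)-\lambda|\leq C|e|_\rho$, and the families
$$
g+\lambda(t)+te
$$
with parameter $\lambda$ are locally right equivalent for different $t$ near their critical points in $B_\rho$. In particular, the type of $g+\lambda(t)+te$ does not depend on $t$.}

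{\sc Proof.} Let $\varphi_1,\dots,\varphi_\mu\in P_m$ be a basis of the local algebra of $g$. If $|F-g|_\rho$ is small, the algebra of holomorphic functions on the complex ball modulo the derivatives of $F$ has dimension $\mu$. Its residue pairing $\langle a,b\rangle_F$ is the integral over the boundary sphere of $ab$ times a form that depends continuously on the $2$-jet of $F$ (see \cite[Ch.~5]{GH}). The matrix $\langle\varphi_i,\varphi_j\rangle_F$ is invertible for $F=g$, and hence for nearby $F$. Therefore the $\varphi_i$ remain a basis, and the coordinates $c_i(F)$ of $e$ in this basis are bounded by a constant times $|e|_\rho$.

Define $\lambda(t)$ by the differential equation
$$
\dot\lambda=-\sum c_i(g+\lambda+te)\,\varphi_i .
$$
For small $\theta$ the solution exists on $[0,1]$ and satisfies the estimate. Put $F_t=g+\lambda(t)+te$. The above algebras form a free module with basis $\varphi_i$ over the functions of $(\lambda,t)$, and $\partial F_t/\partial t$ is zero in this module. So locally $\partial F_t/\partial t=\sum a_j\,\partial F_t/\partial x_j$ with real analytic $a_j(x,\lambda,t)$. The flow of $-\sum a_j\,\partial/\partial x_j$ gives the equivalence. $\Box$

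\section{The inversion and the adjacency maps}

Let $g$ be $f$ or one of the polynomials (\ref{fN}). We call a radius $\rho\leq\rho_0/2$ {\it small for $g$} if $V$ is adapted to $g$ on $S_\rho$ and $g$ has no critical points other than $0$ in the closed complex ball of radius $\rho$. By Lemma \ref{field} with $\psi=r$, all sufficiently small radii have this property. Fix such a $\rho$.

For $N\geq N_0$, $\delta>0$ and a polynomial $p$, put
\begin{equation}
\Theta_\delta(p)(x)=|x|^{2N}f\Bigl(x+\delta\rho^2\frac{x}{|x|^2}\Bigr)+h_N(x)+c\,p\Bigl(\frac x\delta\Bigr),
\qquad c=2^{\sqrt N}(\delta\rho)^{2N}.
\label{theta}
\end{equation}
This is a polynomial, since $N\geq\deg f$. If $\deg p<2N$, then $\Theta_\delta(p)\to f_N$ as $\delta\to0$. In the variable $y=x/\delta$ we have
\begin{equation}
c^{-1}\Theta_\delta(p)(\delta y)=p(y)+e_\delta(y),
\label{inner}
\end{equation}
where
$$
e_\delta(y)=2^{-\sqrt N}\Bigl(\frac{|y|}\rho\Bigr)^{2N}f\Bigl(\delta y+\rho^2\frac y{|y|^2}\Bigr)+c^{-1}h_N(\delta y).
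$$
As $\delta\to0$, the polynomial $e_\delta$ tends to
$$
e_0=2^{-\sqrt N}\Bigl(\frac{y_1^2+\dots+y_n^2}{\rho^2}\Bigr)^{N-N_0}f^*(y),\qquad
f^*(y)=\Bigl(\frac{|y|}\rho\Bigr)^{2N_0}f\Bigl(\rho^2\frac y{|y|^2}\Bigr).
$$
The polynomial $f^*$ does not depend on $N$. On the complex ball of radius $\rho$, the derivatives of $e_0$ of order $j$ are $O(N^j2^{-\sqrt N})$. Hence {\it $e_\delta$ is arbitrarily $C^\infty$-small on this ball if $N$ is large and then $\delta$ is small.}

\lemma\label{shell} {\it Let $\PP\subset P_m$ be a compact set containing $g$ such that $Vp>0$ on $S_\rho$ for all $p\in\PP$. Choose $N$ sufficiently large, then $\rho'$ sufficiently small, and then $\delta$ sufficiently small. Then there is a field $W$ on the shell $R=\{\delta\rho\leq r\leq\rho'\}$ such that

{\rm1)} $W$ is adapted to $\Theta_\delta(g)$, and $W\Theta_\delta(p)>0$ for all $p\in\PP$;

{\rm2)} $W(\delta y)=V(y)$ for $|y|=\rho$, and $W=V$ on $S_{\rho'}$.}

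{\sc Proof.} Let $\overline V$ be the extension of $V|_{S_\rho}$ that is constant along rays. By Lemma \ref{field} with $\psi=\rho^2/r$, the field $V$ is adapted to $f^*$ on $S_\rho$. So there is $\tau>1$, independent of $N$, such that on the shell $\rho\leq|y|\leq\tau^2\rho$ the field $\overline V$ is adapted to $g$ and to $f^*$, and $\overline Vp>0$ for all $p\in\PP$. We construct fields satisfying 1) in three regions.

(a) $\delta\rho\leq r\leq\tau^2\delta\rho$. The function $e_0$ is the product of $f^*$ and a positive nondecreasing function of $|y|$. Hence $\overline V$ is adapted to $e_0$, and so to $e_\delta$ for small $\delta$. By (\ref{inner}), the field $\overline V$ satisfies 1).

(b) $\tau\delta\rho\leq r\leq\rho'$. Put $\psi=r+\delta\rho^2/r$. Then $|r\psi'|\leq\psi\leq\rho'+\rho\leq\rho_0$, and the first term of (\ref{theta}) is $r^{2N}f(z)$. Since $\psi\geq r$, we have $\|h_N\|\leq\frac12r^{2N}\psi^\ell$ if $\rho'$ is small. Put $\sigma=r/(\delta\rho)\geq\tau$. Then $\psi\geq\rho/\sigma$ and $\|p(x/\delta)\|\leq M\sigma^m$, where $M$ depends only on $\PP$ and $\rho$. Therefore
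$$
\frac{\|c\,p(x/\delta)\|}{r^{2N}\psi^\ell}\leq M\rho^{-\ell}\,2^{\sqrt N}\sigma^{m+\ell-2N}
\leq M\rho^{-\ell}\,2^{\sqrt N}\tau^{m+\ell-2N}\leq\frac12
$$
for large $N$, whatever $\delta$ is. By Lemma \ref{field}, the field $V(z)$ satisfies 1).

(c) $\rho'/2\leq r\leq\rho'$. Here $V$ is adapted to $f_N$, and $\Theta_\delta(p)\to f_N$ uniformly in $p\in\PP$. So $V$ satisfies 1) for small $\delta$.

Glue these fields by a partition of unity, using only (a) near the inner sphere and only (c) near the outer one. $\Box$

\medskip
From now on, the ball $\Lambda$ in the definition of $\Xi_\A(g)$ is taken so small that Lemma \ref{flow} applies to it and $V(g+\lambda)>0$ on $S_\rho$ for all $\lambda\in\overline\Lambda$. Then we have the map
$$
\alpha_g:\Xi_\A(g)\to\G(\rho),\qquad\lambda\mapsto g+\lambda .
$$
Being semialgebraic, $\Xi_\A(g)$ has a compact polyhedron $X$ as a deformation retract.

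\predlo\label{step} {\it Let $(K,X)$ be a finite CW pair, and let $H:K\to\G(\rho)$ extend $\alpha_g|_X$. For every sufficiently large $N$ there exist a radius $\rho'$ small for $g'=f_N$, a map $b:K\to\Xi_\A(g')$, and weak equivalences
\begin{equation}
\G(\rho)\longleftarrow\G_\A(W,R)\longrightarrow\G(\rho')
\label{zigzag}
\end{equation}
such that

{\rm1)} the homotopy classes of $H$ and $\alpha_{g'}\circ b$ correspond under $(\ref{zigzag})$;

{\rm2)} $g'$ dominates $g$, and $b|_X$ is homotopic to the restriction of an adjacency map.}

{\sc Proof.} By Lemma \ref{poly} we may assume that $H(k)=p_k\in P_m$ for all $k\in K$. Increase $m$ so that $P_m$ contains $g+\Lambda$ and the images of all the operators $I_F$. Let $\PP$ be a compact neighbourhood of $H(K)\cup(g+\overline\Lambda)$ in $P_m$ on which $Vp>0$ on $S_\rho$.

Choose $N$ and $\rho'$ as in Lemma \ref{shell}. Then choose the ball $\Lambda'$ defining $\Xi_\A(g')$, in a space of polynomials large enough to contain all $\Theta_\delta(p)$, $p\in\PP$. Finally, choose $\delta$. Write $\Theta=\Theta_\delta$ and $e=e_\delta$. We may assume that $\Theta(\PP)\subset g'+\Lambda'$ and that $e$ is as small as we need.

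The right arrow in (\ref{zigzag}) is the inclusion. The left one sends $F$ to $c^{-1}F(\delta y)$, $y\in B_\rho$. Both are weak equivalences by Lemmas \ref{collar} and \ref{shell}.

For $p\in\PP$, the polynomial $\Theta(p)$ has no critical points in $R$. By (\ref{inner}), it has type $\A$ in $B_{\rho'}$ if and only if $p+e$ has type $\A$ in $B_\rho$. Put
$$
b(k)=\Theta(p_k-I_{p_k}e)-g'.
$$
By Lemma \ref{jets}, the family $p_k+e-I_{p_k}e$ lies in $\G(\rho)$ and is homotopic there to $H$. Hence $b(k)\in\Xi_\A(g')$, the family $g'+b(k)$ lies in $\G_\A(W,R)$, and 1) holds.

Let $\lambda(t)$ be the isotopy of Lemma \ref{flow}. Consider the embedding
$$
\iota:\Lambda\to\Lambda',\qquad\iota(\lambda)=\Theta(g+\lambda(1))-g'.
$$
Near its real critical points, the family $g'+\iota(\lambda)$ is equivalent to $c(g+\lambda)$. Moreover, $\iota(0)\to0$ as $\delta\to0$. Thus $g'$ dominates $g$, and $\iota$ induces an adjacency map.

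For $\lambda\in X$ put
$$
F_t=g+\lambda(t)+te,\qquad G_t=g+\lambda(t)-(1-t)I_{F_t}e .
$$
The function $F_t$ lies in $\G(\rho)$ and is close to $H(X)$. By Lemma \ref{jets}, we have $G_t\in\PP$, and the function
$$
G_t+e=F_t+(1-t)(e-I_{F_t}e)
$$
has type $\A$. So $\Theta(G_t)-g'$ is a homotopy in $\Xi_\A(g')$ from $b|_X$ to $\iota|_X$. $\Box$

\section{Proof of Theorem \ref{main}}

Put $g_1=f$ and take a radius $\rho_1$ small for it. By Lemma \ref{poly} there is a weak equivalence $w_1:Y\to\G(\rho_1)$, where $Y$ is the union of finite complexes $Y_1\subset Y_2\subset\dots$. Put $K_0=\emptyset$.

Suppose that we have constructed a polynomial $g_j$, a radius $\rho_j$, a compact polyhedral deformation retract $X_j\subset\Xi_\A(g_j)$, a weak equivalence $w_j:Y\to\G(\rho_j)$, a finite subcomplex $K_{j-1}\subset Y$, and a map $b_{j-1}:K_{j-1}\to X_j$ such that
$$
\alpha_{g_j}\circ b_{j-1}\simeq w_j|_{K_{j-1}} .
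$$
Choose a cellular map $a_j:X_j\to Y$ with $w_j\circ a_j\simeq\alpha_{g_j}|_{X_j}$. Then $a_j\circ b_{j-1}$ is homotopic to the inclusion $K_{j-1}\subset Y$. Let $K_j\subset Y$ be a finite subcomplex containing $Y_j$, the image of $a_j$, and the image of this homotopy.

The maps $\alpha_{g_j}|_{X_j}$ and $w_j|_{K_j}$ extend to the mapping cylinder of $a_j:X_j\to K_j$. Apply Proposition \ref{step} to this cylinder. For any large $N_j$ we get $g_{j+1}=f_{N_j}$ and a map $b_j:K_j\to X_{j+1}$ such that $b_j\circ a_j$ is homotopic to an adjacency map. Carrying $w_j$ across (\ref{zigzag}) gives $w_{j+1}$. This completes the inductive step.

We have obtained a sequence
$$
X_1\stackrel{a_1}\longrightarrow K_1\stackrel{b_1}\longrightarrow X_2\stackrel{a_2}\longrightarrow K_2\stackrel{b_2}\longrightarrow\dots
$$
Its telescope is homotopy equivalent to the telescope of the maps $b_j\circ a_j$, which is $\Xi^\infty_\A(f)$. It is also homotopy equivalent to the telescope of the inclusions $K_j\subset K_{j+1}$, and hence to $Y$. This proves the first two assertions. The third follows by choosing $Y_1$ large enough. The last one is Lemma \ref{isotopy}. $\Box$

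\section{Morse functions on the plane}

By Lemma \ref{isotopy}, it suffices to prove Theorem \ref{plane} for $f=\re z^k$, $k\geq1$, and for $f=\pm|z|^2$. Here $z$ is a complex coordinate in $\R^2$. Changing the sign, we can omit $-|z|^2$. We extend every function of $\F_\A(f)$ by $f$ to the whole plane. Since $f$ is homogeneous, the homotheties $F\mapsto t^{\deg f}F(z/t)$ show that enlarging the disc $B_\rho$ is a homotopy equivalence. We enlarge it whenever necessary.

Consider the operators $L=\sum a^{ij}\partial_i\partial_j+\sum b^i\partial_i$ on $\R^2$ that have smooth coefficients, have a positive definite matrix $(a^{ij})$, and equal the Laplacian $\Delta$ outside $B_\rho$. They form a convex set. A solution of $Lu=0$ of polynomial growth has near infinity the form
$$
u=\re P(z)+\gamma\log|z|+w,
$$
where $P$ is a complex polynomial with $P(0)=0$ and $w$ is harmonic at infinity.

\lemma\label{pde} {\it For every $P$ there is a solution $u$ of this form. It is unique up to a constant and depends continuously on $(L,P)$. If $\deg P=j\geq1$, then $u$ has at most $j-1$ critical points. If it has exactly $j-1$, they are nondegenerate saddles.}

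{\sc Proof.} Let $P=0$. If $\gamma\neq0$, then $u$ attains a global extremum. If $\gamma=0$, then $u$ extends to the Riemann sphere. In both cases $u$ is constant by the strong maximum principle. This proves uniqueness.

The operator $\widehat L=(1+|z|^2)^2L$ extends to an elliptic operator of index $0$ on the sphere. Its kernel consists of the constants, so its image has codimension $1$. Let $\chi$ be a cut-off function equal to $0$ on $B_\rho$ and to $1$ near infinity. By uniqueness, the compactly supported function $\widehat L(\chi\log|z|)$ is not in the image. Hence the equation
$$
\widehat Lw+\gamma\widehat L(\chi\log|z|)=-\widehat L(\chi\re P)
$$
has exactly one solution $(w,\gamma)$ with $w(0)=0$. By the elliptic estimates it depends continuously on the data.

By the Hartman--Wintner theorem \cite{HW}, the Taylor series of $u-u(p)$ at a critical point $p$ of a nonconstant solution is nonzero. In suitable linear coordinates its leading term is a harmonic form of some degree $i\geq2$. So $p$ is an isolated zero of $\nabla u$ of index $1-i\leq-1$. The sum of all indices is the winding number of $\nabla u$ at infinity, which is $1-j$. $\Box$

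\predlo\label{braid} {\it Let $k\geq1$, and let $\A$ consist of $k-1$ nondegenerate saddles. Then the map that sends $F\in\F_\A(f)$ to its critical set is a weak equivalence onto the space of $(k-1)$-point subsets of the open disc.}

{\sc Proof.} By isotopy extension, this map is a locally trivial fibration. Enlarging the disc is an equivalence on the total space and on the base, and hence on the fibre. So it is enough to show that, after enlarging the disc, the fibre over a set $Z$ is nonempty and any compact family $F_s$ in it can be contracted.

Fix an operator $L$. Consider the linear map $P\mapsto(\nabla u(p))_{p\in Z}$ on polynomials with $P(0)=0$ and $\deg P\leq k-1$. It acts between real spaces of dimension $2k-2$ and is injective by Lemma \ref{pde}. So it is bijective. Hence there is a unique solution $u_L$ with $P$ monic of degree $k$, with $u_L(0)=0$, and with $\nabla u_L=0$ on $Z$. By Lemma \ref{pde}, its critical set is $Z$ and consists of nondegenerate saddles.

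Let $H_s$ be the Hessian matrix of $F_s$. Near $Z$ it is indefinite, so the positive definite matrix $a_s=(H_s^2)^{-1/2}$ satisfies $\mathrm{tr}(a_sH_s)=0$. Using a fixed cut-off function, join $a_s$ to the identity matrix outside a small neighbourhood of $Z$. Put
$$
b_s=-\mathrm{tr}(a_sH_s)\,\frac{\nabla F_s}{|\nabla F_s|^2}.
$$
This field is zero near $Z$ and outside $B_\rho$. The operator $L_s$ with coefficients $a_s,b_s$ annihilates $F_s$. Therefore $F_s=u_{L_s}+F_s(0)$. The functions
$$
u_{s,t}=u_{(1-t)L_s+t\Delta}+(1-t)F_s(0)
$$
contract the family to $u_\Delta$.

At infinity, $u_{s,t}-f=o(|z|^k)$ and $\nabla(u_{s,t}-f)=o(|z|^{k-1})$, uniformly in $s,t$. Replace $u_{s,t}$ by $f+\eta(|z|/M)(u_{s,t}-f)$, where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For large $M$ this creates no critical points and does not change $F_s$. We get the required contraction. The same cut-off of $u_\Delta$ shows that the fibre is nonempty. $\Box$

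\medskip
We now add extrema, following Cerf's treatment of births \cite{Cerf}. Let
$$
w_t=x^3+y^2-t\chi(x,y)x,\qquad |t|\leq t_0,
$$
where $\chi$ has compact support and equals $1$ near $0$, and $t_0$ is small. The function $w_t$ has no critical points for $t<0$. It has a minimum and a saddle for $t>0$. The gradient of $w_{-t_0}$ is bounded away from zero, so $w_{-t_0}:\R^2\to\R$ is a trivial fibration. Choose positively oriented global coordinates $(\xi,\eta)$ with $\xi=w_{-t_0}$. Let $D$ be a round disc in these coordinates, centred at $\xi=\eta=0$, whose interior contains the support of $\chi$.

A {\it chart} for $F$ is an orientation-preserving embedding of $D$ on which $F$ takes the form $c+\beta\xi$ with $\beta>0$. The {\it birth of a minimum} in this chart replaces $c+\beta w_{-t_0}$ by $c+\beta w_{t_0}$.

\lemma\label{birth} {\it {\rm1)} The component of the space of Morse functions that contains the result of a birth of a minimum depends only on the component of the initial function.

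{\rm2)} Suppose that $m_-\geq2$, or that $m_-\geq1$ and $f$ takes negative values. Then every component with passport $(m_-,m_0,m_+)$ contains the result of such a birth.}

{\sc Proof.} 1) A chart can be shrunk by homotheties of $D$. Two germs of charts with the same centre differ by a map $(\xi,\eta)\mapsto(\beta\xi,\eta'(\xi,\eta))$ with $\beta>0$ and $\partial\eta'/\partial\eta>0$. Such maps form a convex set. Along a path of Morse functions, any two regular points of the end functions can be joined by a path of regular points, and small charts centred at these points can be chosen continuously. Perform the birth along the whole path.

2) Take a function $F$ of the component with distinct critical values. Take a metric, Euclidean near infinity, whose gradient flow has no saddle connections. Let $q$ be the local minimum with the largest value. As $c$ grows, the component of $\{F\leq c\}$ containing $q$ eventually acquires another minimum or becomes unbounded. Since $|\nabla F|$ is bounded away from zero at infinity, this first happens when the component merges with another one at a saddle $p$. One descending separatrix of $p$ ends at $q$. The other ends at a lower minimum or goes to infinity, so it descends below the level $F(q)$.

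Under exactly these conditions, the Morse cancellation theorem \cite{Lau} gives a compactly supported path of Morse functions from $F$ to a function $G$ at which $p$ and $q$ merge into one point of the form $c+x^3+y^2$. After a quasihomogeneous scaling and, if necessary, the reflection $y\mapsto-y$, we have $G=c+\beta w_0$ on a positively embedded copy of $D$. Replacing $w_0$ by $w_t$, we get functions $G_t$. Near $G$, the non-Morse functions form a smooth hypersurface. So $F$ and the functions $G_t$ with $t>0$ lie in the same component. Finally, $G_{t_0}$ is obtained from $G_{-t_0}$ by a birth. $\Box$

\medskip
The same proof applies to maxima, with $F$ and $f$ replaced by $-F$ and $-f$.

\section{Proofs of Theorems \ref{image} -- \ref{norange}}

{\sc 1) Proof of Theorem \ref{image}.}
\medskip

By Theorem \ref{main}, the space $\Xi^\infty_{\mathbf 1}(f)$ is weakly equivalent to $\F_{\mathbf 1}(x_1)$. This is the space of functions on $\R^n$ without critical points that equal $x_1$ outside a ball. The homotheties $F\mapsto tF(x/t)$ allow us to replace the ball by a cylinder. By Cerf \cite{Cerf}, the space of functions on $D^{n-1}\times[0,1]$ that have no critical points and equal the projection near the boundary is weakly equivalent to $C(D^{n-1})$.

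There is a fibration $\Diff(D^n)\to C(D^{n-1})\to\Diff(D^{n-1})$, where $\Diff$ denotes diffeomorphisms fixed near the boundary. We use the following known results.

(i) The group $\Diff(D^m)$ is contractible for $m\leq3$ (Smale \cite{Sm}, Hatcher \cite{Hat}). Hence $C(D^{n-1})$ is weakly contractible for $n\leq3$, and $C(D^3)$ is weakly equivalent to $\Diff(D^4)$.

(ii) We have $\pi_1\Diff(D^4)\otimes\Q\neq0$ (Watanabe \cite{Wat}), and $\pi_{2m-7}C(D^m)\otimes\Q\neq0$ for all $m\geq4$ (Botvinnik and Watanabe \cite[\S1.1]{BW}, the case of graphs with four vertices).

(iii) The stabilization $C(D^m)\to C(D^{m+1})$ is $i$-connected for $m\geq\max(2i+7,3i+4)$ (Igusa \cite{Ig}). The limit of the groups $\pi_iC(D^m)\otimes\Q$ is $K_{i+2}(\Z)\otimes\Q$ (Waldhausen; see \cite{WJR}). This group is $\Q$ for $i=4j-1$, $j\geq1$ (Borel \cite{Bor}). Hence $\pi_{4j-1}C(D^{n-1})\otimes\Q\neq0$ for $n\geq12j+2$.

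Assertion 1) follows from (i) and (ii).

The rational Hurewicz homomorphism of a topological group is injective. By (i)--(iii), assertion 2) will therefore follow if we show that any compact family in $\F_{\mathbf 1}(l)$, where $l=x_1+\dots+x_n$, factors up to homotopy through $\Xi_{\mathbf 1}(\varphi)$ for $\varphi=\sum x_i^d$ and all large odd $d$.

Let $W=\sum\partial/\partial x_i$ and $\G=\G_{\mathbf 1}(W,S_1)$. The field $W$ satisfies (\ref{weak}) for $\Psi=l$. Only (\ref{weak}) was used for the first inclusion of Lemma \ref{collar}, so $\F_{\mathbf 1}(l)\subset\G$ is a weak equivalence (we take $\rho=1$). For odd $d$ we have
$$
W\varphi=d\sum x_i^{d-1}\geq(r/\sqrt n)^{d-1}.
$$
In particular, $\lambda\mapsto\varphi+\lambda$ maps $\Xi_{\mathbf 1}(\varphi)$ to $\G$.

Extend the functions $F_s$ of the given family by $l$, and approximate them in $C^1(B_{3\sqrt n})$ by a continuous family $p_s\in P_m$. Then $Wp_s>0$ for $1\leq r\leq3\sqrt n$. Put $G_s=p_s+2^{-d}\varphi$. For large $d$, the family $G_s$ is $C^1$-close to $F_s$ on $B_1$, and so is homotopic to it in $\G$. Also, for large $d$ and all $r\geq3\sqrt n$,
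$$
2^{-d}W\varphi\geq\tfrac12\bigl(r/(2\sqrt n)\bigr)^{d-1}>|Wp_s|.
$$
Thus $WG_s>0$ for all $r\geq1$. The polynomials
$$
(2\delta)^dG_s(x/\delta)=\varphi+(2\delta)^dp_s(x/\delta),\qquad0<\delta\leq1,
$$
have no real critical points and lie in $\G$. If $d>m$, they tend to $\varphi$ as $\delta\to0$. This is the required factorization. $\Box$

\medskip
{\sc 2) Proof of Theorem \ref{plane}.}
\medskip

The space of $(k-1)$-point subsets of a disc is a $K(\pi,1)$-space for the braid group. So assertion 2) follows from Theorem \ref{main} and Proposition \ref{braid}.

By Lemma \ref{birth} and induction on $m_-+m_+$, assertion 1) reduces to the smallest passport. For $k\geq1$ this is $(0,k-1,0)$, which has just been treated. For $f=|z|^2$ it is $(1,0,0)$. In this case, composing $F$ with an isotopy of $\R$, we may assume that its minimum value is $0$. The Morse lemma and the gradient flow give an orientation-preserving diffeomorphism $h$ of the plane with $F=|h|^2$, which near infinity has the form $(r,\theta)\mapsto(r,h_0(\theta))$. Since $h_0$ is isotopic to the identity, we can make $h$ compactly supported without changing $|h|^2$. By \cite{Sm}, $h$ is then isotopic to the identity with compact support. So $F$ lies in the component of $|z|^2$. $\Box$

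\medskip
{\sc 3) Proof of Theorem \ref{norange}.}
\medskip

Let $T$ be the complex obtained by attaching the two ends of an annulus to two circles by maps of degrees $3$ and $5$. It has the homology of a circle, and
$$
\pi_1(T)=G=\langle a,b\mid a^3=b^5\rangle .
$$
Since $3$ and $5$ are odd, the connected double covering of $T$ is homeomorphic to $T$.

The group $G$ has infinitely many conjugacy classes of normal generators (cf.\ \cite{SWW}). Indeed, put $u=a^{-1}b^2$, $v=bu^{-3}$ and $w_j=v^ju$ for $j\geq1$. The elements $u,v$ generate $G$, and their classes in $H_1(T)=\Z$ are $1$ and $0$. The quotient of $G$ by the normal closure of $w_j$ is generated by $v$. It is therefore abelian, and hence trivial. In the quotient $\Z_3*\Z_5$ of $G$ we have
$$
w_j=(b^{-1}ab^{-2}ab^{-2}a)^{j-1}\,b^{-1}ab^{-2}a .
$$
This word is cyclically reduced of length $6j-2$. So $w_i$ is not conjugate to $w_j^{\pm1}$ for $i\neq j$.

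Since $n-1\geq5$, general position gives an embedding $T\to\R P^{n-1}$ that is nontrivial on $\pi_1$. Let $M_-\subset S^{n-1}$ be the preimage of a smooth regular neighbourhood of $T$. Then $M_-\simeq T$. The closure $M_+$ of its complement is connected and simply connected, because $T$ has codimension at least $3$. Take an even function on the sphere that is negative exactly inside $M_-$ and has $\partial M_-$ as a regular zero set. Approximate it by a generic form $f$ of even degree. Then $\mu(f)<\infty$, and the region $\{f\leq0\}\cap S^{n-1}$ is isotopic to $M_-$. We take $\rho=1$.

For small $\varepsilon$, the set $Z=B_1\cap\{|f|\leq\varepsilon\}$ is contractible. It is a cobordism, trivial on the boundary, between the manifolds $Z_\pm=Z\cap\{f=\pm\varepsilon\}\cong M_\pm$. Represent $w_j$ by a circle in $Z_-$, and span this circle by an embedded disc $D^2\subset Z$. A neighbourhood of $Z_-\cup D^2$ is a cobordism with one handle, of index $2$, from $Z_-$ to some manifold $Z'$. Let $Z''$ be the remaining cobordism from $Z'$ to $Z_+$.

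The manifold $Z'$ is simply connected, since $w_j$ normally generates $G$. The manifold $Z''$ is simply connected by general position. Since $Z_-\cup D^2$ is acyclic,
$$
H_*(Z'',Z')=H_*(Z,Z_-\cup D^2)=0 .
$$
By the relative $h$-cobordism theorem in dimension $n\geq6$ (see \cite{RS}, \cite{MilH}), $Z''$ is a product. Hence there is a function $F_j\in\F_{A_1}(f)$ that equals $f$ outside the interior of $Z$ and has a single critical point, of index $2$, with descending disc $D^2$.

Take any $F\in\F_{A_1}(f)$ whose critical point has index $2$, and extend it by $f$ to $\R^n$. Choose a metric that is Euclidean near infinity. Since $|\nabla f|$ is bounded away from zero at infinity, the descending manifold meets the level $\{F=-M\}=\{f=-M\}$ in a circle for every $M>\max_{B_1}|F|$. The free homotopy class of this unoriented circle in $\{f<0\}\simeq T$ does not depend on $M$ or on the metric, and it is locally constant in $F$. For $F_j$ it is the class of $w_j^{\pm1}$. So the functions $F_j$ lie in pairwise different components of $\F_{A_1}(f)$. Both assertions now follow from Theorem \ref{main}. $\Box$

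\end{document}
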